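# A matrix-tree formula for the 1-loop invariant and exponential growth of the adjoint torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We write the squared modulus of the 1-loop invariant of a geometric ideal triangulation as a sum over the bases of an integer matrix, weighted by the cotangents of the dihedral angles. When no angle is obtuse, an entropy inequality turns this sum into a local lower bound. As a result, every hyperbolic 3-manifold glued from regular ideal tetrahedra and regular ideal octahedra has adjoint twisted Reidemeister torsion of modulus at least $\frac12e^{\mathrm{Vol}/62}$. This class contains all fundamental shadow link complements and all finite manifold covers of two Bianchi orbifolds. No congruence, injectivity radius or Benjamini–Schramm hypothesis is needed.

## 1 Introduction

The adjoint twisted Reidemeister torsion of a cusped hyperbolic 3-manifold was introduced by Porti [P]. In the conjectural asymptotics of quantum invariants it is the term that follows the volume. Dimofte and Garoufalidis [DG] conjectured that it equals the 1-loop invariant, a determinant built from the shapes of an ideal triangulation. Pandey and Wong [PW] proved this for fundamental shadow link complements and their long Dehn fillings, and Ming and Wu [MW] have now proved it in general. Ge [Ge] has shown that every cusped hyperbolic 3-manifold has a geometric ideal triangulation.

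The torsion can therefore always be computed from positively oriented tetrahedra. We use this positivity to estimate its size. For a fundamental shadow link complement with $c$ blocks, the formula of Wong and Yang [WY] gives modulus $32^c$ with respect to the meridians, so the torsion is exponential in the volume. We show that exponential growth persists in a much larger class, where no closed formula is known.

### 1.1 A positive formula for the 1-loop invariant

Throughout, $M$ is an orientable, non-compact, complete hyperbolic 3-manifold of finite volume. We let $\boldsymbol\gamma=(\gamma_1,\dots,\gamma_k)$ be a system of non-trivial simple closed curves, one on each cusp torus. We write $\mathbb T_{(M,\boldsymbol\gamma)}$ for the adjoint twisted Reidemeister torsion at the discrete faithful representation.

Let $\mathcal T$ be a geometric ideal triangulation of $M$ with $n$ tetrahedra. A *slot* is a pair of opposite edges of a tetrahedron. For a slot $a$, let $\theta_a\in(0,\pi)$ be its dihedral angle, and let $a^+$ and $a^-$ be the other two slots of the same tetrahedron. The Neumann–Zagier datum assigns to each slot a vector $v_a\in\mathbb Z^n$ (see Section 2.2). For a set $B$ of $n$ slots, let $m_B\in\mathbb Z$ be the determinant of $(v_a)_{a\in B}$, defined up to sign.

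**Theorem 1.1.** *For every geometric ideal triangulation,*
$$
4\,|\mathbb T_{(M,\boldsymbol\gamma)}|^2=\frac{\displaystyle\sum_{|B|=n}m_B^2\prod_{a\in B}\cot\theta_a}{\displaystyle\prod_a(\cot\theta_{a^+}+\cot\theta_{a^-})^{\theta_a/\pi}} .
$$

The positivity behind this formula goes back to Neumann–Zagier [NZ] and Choi [Ch]. Ming and Wu [MW] also identify $|\mathbb T|^2$ with a real one-loop expression coming from an invariant of Turaev–Viro type; see also Wong [W]. What we need from Theorem 1.1 is its particular form: the coefficients are squares of integers, and the denominator is local. The cotangent weights are analogous to those in Kenyon's work on isoradial graphs [K].

### 1.2 Torsion and volume

Our main result is the following.

**Theorem 1.2.** *Suppose that $M$ is obtained by gluing $t$ regular ideal tetrahedra and $o$ regular ideal octahedra face to face. Then for every system of curves $\boldsymbol\gamma$,*
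$$
4\,|\mathbb T_{(M,\boldsymbol\gamma)}|^2\ \ge\ \exp\Big(\frac{t}{12}+\frac{3o}{25}\Big).
$$
*In particular,*
$$
|\mathbb T_{(M,\boldsymbol\gamma)}|\ \ge\ \tfrac12\,e^{\mathrm{Vol}(M)/62}.
$$

This class of manifolds is closed under finite covers. It contains the tetrahedral manifolds of [FGGTV], such as the figure eight knot complement, and the octahedral manifolds, such as the fundamental shadow link complements. If both kinds of cells occur, the invariant trace field is $\mathbb Q(\sqrt{-1},\sqrt{-3})$, and so $M$ is not arithmetic [NR].

Only finitely many manifolds can be glued from a bounded number of these cells. This gives the first consequence.

**Corollary 1.3.** *For every $R>0$, only finitely many manifolds as in Theorem 1.2 have a system of curves with $|\mathbb T_{(M,\boldsymbol\gamma)}|\le R$.*

For the second consequence, let $\mathcal O$ be $\mathbb Z[\sqrt{-1}]$ or $\mathbb Z[e^{2\pi\sqrt{-1}/3}]$, and let $L=\mathfrak{sl}_2(\mathcal O)$. For a torsion-free subgroup $\Gamma\subset\mathrm{PGL}_2(\mathcal O)$ of finite index, let $I_j\in L$ be a primitive vector fixed by the $j$-th cusp group.

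**Corollary 1.4.** *For every torsion-free subgroup $\Gamma\subset \mathrm{PGL}_2(\mathcal O)$ of finite index $D$, and every system of curves $\boldsymbol\gamma$ on $\mathbb H^3/\Gamma$, the group*
$$
\mathrm H_1(\Gamma;L)\Big/\sum_j\mathcal O\,(I_j\otimes[\gamma_j])
$$
*is finite, of order at least $\frac14e^{D/200}$.*

Exponential growth of twisted torsion was proved by Bergeron and Venkatesh [BV] for compact arithmetic quotients whose injectivity radius tends to infinity. Versions for cusped manifolds are due to Raimbault [R1, R2] and Müller–Rochon [MR], among others. These results are asymptotic, and they concern sequences that locally approach $\mathbb H^3$, with further conditions on the cusps or the levels. Theorem 1.2 holds for each individual manifold in its class. It applies, for example, to cyclic covers, to non-congruence covers, and to covers with a positive density of short geodesics or small cusps.

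**Remark 1.5.** The result falls short of the general problem. We do not prove a bound $|\mathbb T|\ge e^{c\,\mathrm{Vol}-C}$ for all hyperbolic 3-manifolds, because the argument needs the weights $\cot\theta_a$ to be non-negative and the shapes to be controlled. We prove no new case of the volume conjectures that motivate [PW]. The group in Corollary 1.4 is a quotient of $\mathrm H_1(\Gamma;L)$, and we make no claim about the torsion subgroup itself. Finally, we have not optimized the constant $1/62$. The fundamental shadow link complements show that it cannot exceed $0.473$.

### Outline of this paper

In Section 2 we recall the torsion, the 1-loop invariant and the Ptolemy coordinates. We prove Theorem 1.1 in Section 3. In Section 4 we bound the sum in Theorem 1.1 from below by the entropies of certain probabilities attached to the slots (Proposition 4.2). In Section 5 we show that these probabilities stay away from zero, and we deduce Theorem 1.2 and Corollary 1.4.

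## 2 Preliminary

### 2.1 Adjoint twisted Reidemeister torsion

We use the convention of [PW]. Let $\mathrm C_*$ be a finite chain complex with bases $\mathbf c_i$ of the chain groups and $\mathbf h_i$ of the homology groups. Choose bases $\mathbf b_i$ of the boundaries, and denote lifts by tildes. The torsion is
$$
\pm\prod_i[\mathbf b_i\sqcup\widetilde{\mathbf b}_{i-1}\sqcup\widetilde{\mathbf h}_i;\mathbf c_i]^{(-1)^{i+1}} .
$$

Let $T_1,\dots,T_k$ be the cusp tori of $M$, and let $I_j\in\mathfrak{sl}_2(\mathbb C)$ be a non-zero vector fixed by $\pi_1(T_j)$. By Porti [P], the homology of $M$ with coefficients in the adjoint of the discrete faithful representation vanishes outside degrees 1 and 2. In these degrees it has bases
$$
\mathbf h_1=\{I_j\otimes[\gamma_j]\},\qquad \mathbf h_2=\{I_j\otimes[T_j]\}
$$
for every system $\boldsymbol\gamma$. The torsion of the twisted cellular complex with these bases is $\mathbb T_{(M,\boldsymbol\gamma)}\in\mathbb C^*/\{\pm1\}$. It does not depend on the scaling of the $I_j$.

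### 2.2 Neumann–Zagier datum and the 1-loop invariant

Let $\mathcal T$ be a geometric ideal triangulation with $n$ tetrahedra and edge set $E$. The slots of a tetrahedron $\Delta$ are cyclically ordered and carry the shapes
$$
z,\qquad z'=\frac1{1-z},\qquad z''=1-\frac1z,\qquad\text{with }\operatorname{Im}z>0 .
$$
The angle $\theta_a$ is the argument of the shape of $a$. The slots $a^+$ and $a^-$ are the successor and the predecessor of $a$. To the three slots we also attach the numbers $\xi_a$, given in order by
$$
\frac1z,\qquad \frac1{1-z},\qquad \frac1{z(z-1)} .
$$
Their sum is zero.

For $e\in E$, define $u^e\in\mathbb Z^{3n}$ by letting $u^e_a\in\{0,1,2\}$ be the number of edges of the slot $a$ that are identified with $e$. For each curve $\gamma_j$, let $u^{\gamma_j}\in\mathbb Z^{3n}$ be the vector of coefficients of its logarithmic holonomy. On $\mathbb R^{3n}$ define
$$
d_a(u)=u_{a^+}-u_{a^-},\qquad \omega(u,u')=\sum_a\big(u_au'_{a^+}-u_{a^+}u'_a\big).
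$$
Call a vector *trivial* if it is constant on the slots of each tetrahedron. The forms $d_a$ and $\omega$ descend to the quotient by the trivial vectors. We use two facts from [NZ, N].

1. The form $\omega$ vanishes on every pair of vectors taken from the $u^e$ and the $u^{\gamma_j}$.
2. Modulo trivial vectors, the $u^e$ span a space of dimension $n-k$.

Choose $n-k$ independent edges. When $k>1$, the normalization of the 1-loop invariant requires that they generate the same lattice as all the edges, modulo trivial vectors. This particular choice plays no role in our estimates. Let $u^1,\dots,u^n$ be the vectors of the chosen edges together with the $u^{\gamma_j}$. The vectors in Theorem 1.1 are
$$
v_a=\big(d_a(u^1),\dots,d_a(u^n)\big)^{T}\in\mathbb Z^n .
$$

A *strong combinatorial flattening* is a vector $f\in\mathbb Z^{3n}$ such that
$$
\sum_{a\in\Delta}f_a=1,\qquad u^e\cdot f=2,\qquad u^\gamma\cdot f=0
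$$
for every tetrahedron $\Delta$, every edge $e$ and every peripheral curve $\gamma$. Such a vector exists by [N]. In the symmetric form due to Siejakowski [S], the 1-loop invariant is
$$
\tau=\pm\frac12\,\frac{\det\big(\sum_{a\in\Delta}u^r_a\,\xi_a\big)_{r,\Delta}}{\prod_a\xi_a^{f_a}} . \tag{2.1}
$$

Ming and Wu prove the 1-loop conjecture for every ideal triangulation that supports the discrete faithful representation. We need only the geometric case.

**Theorem 2.1** ([MW, Theorem 1.1])**.** *For a geometric ideal triangulation, $\tau=\pm\mathbb T_{(M,\boldsymbol\gamma)}$.*

In particular, the determinant in (2.1) is non-zero.

### 2.3 Ptolemy coordinates

We recall the Ptolemy coordinates of the complete structure; see [GTZ]. For each cusp, choose a non-zero vector of $\mathbb C^2$ lying over one of its parabolic fixed points. The stabilizer of this point is unipotent, so it fixes the vector up to sign. We can therefore extend the choice equivariantly, up to sign, to all parabolic fixed points.

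For $e\in E$, let $c_e\in\mathbb C^*$ be the determinant of the vectors at the two ends of a lift of $e$. It depends only on $e$, up to sign.

Place the vertices of a tetrahedron $\Delta$ at $\infty,0,1,z$. Up to signs, the products $c_ec_{e'}$ over the three pairs of opposite edges are proportional to $(1-z,\,z,\,1)$. The three numbers $\xi_a$ are equal to $(1-z,\,z,\,-1)/\big(z(1-z)\big)$. Hence there is $\kappa_\Delta\in\mathbb C^*$ such that
$$
\xi_a=\pm\,\kappa_\Delta\prod_{e\in E}c_e^{\,u^e_a}\qquad\text{for all }a\in\Delta. \tag{2.2}
$$

## 3 A matrix-tree formula

### 3.1 Computation on each tetrahedron

For a slot $a$ of a tetrahedron of shape $z$, put
$$
\eta_a=\frac{|z|\,|1-z|}{\sqrt{\operatorname{Im}z}}\;\xi_a .
$$
The three numbers $\eta_a$ are the side vectors of a Euclidean triangle of area $\frac12$. The angle opposite to $\eta_a$ is $\theta_a$. A direct computation gives
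$$
\overline{\eta_{a^+}}\,\eta_{a^-}=-\cot\theta_a+\sqrt{-1},\qquad |\eta_a|^2=\cot\theta_{a^+}+\cot\theta_{a^-}. \tag{3.1}
$$

Define a real linear map $J:\mathbb R^{3n}\to\mathbb C^n$ by $J(u)_\Delta=\sum_{a\in\Delta}u_a\eta_a$. Its kernel consists of the trivial vectors. Using (3.1) and $\sum_{a\in\Delta}\eta_a=0$, we get
$$
|J(u)_\Delta|^2=\sum_{a\in\Delta}\cot\theta_a\;d_a(u)^2,\qquad
\operatorname{Im}\sum_\Delta\overline{J(u)_\Delta}\,J(u')_\Delta=\omega(u,u'). \tag{3.2}
$$
We write
$$
Q(u)=|J(u)|^2=\sum_a\cot\theta_a\,d_a(u)^2 .
$$

The next lemma replaces the flattening by the dihedral angles.

**Lemma 3.1.** $\ \prod_a|\eta_a|^{f_a}=\prod_a|\eta_a|^{\theta_a/\pi}$.

*Proof.* Put $s_a=f_a-\theta_a/\pi$. The angles sum to $\pi$ over the slots of a tetrahedron and to $2\pi$ around an edge. So $\sum_{a\in\Delta}s_a=0$ for every $\Delta$, and $u^e\cdot s=0$ for every $e$. By (2.2), there are real numbers $\lambda_\Delta$ with
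$$
\log|\eta_a|=\lambda_\Delta+\sum_eu^e_a\log|c_e|\qquad\text{for }a\in\Delta .
$$
Therefore
$$
\sum_as_a\log|\eta_a|=\sum_\Delta\lambda_\Delta\sum_{a\in\Delta}s_a+\sum_e(u^e\cdot s)\log|c_e|=0. \qquad\square
$$

### 3.2 Proof of Theorem 1.1

Since $\sum_{a\in\Delta}f_a=1$, the quotient in (2.1) does not change when the three numbers $\xi_a$ of a tetrahedron are multiplied by a common factor. So we may replace $\xi_a$ by $\eta_a$. Let $A$ be the complex $n\times n$ matrix with rows $J(u^1),\dots,J(u^n)$. Theorem 2.1, Lemma 3.1 and (3.1) give
$$
4\,|\mathbb T_{(M,\boldsymbol\gamma)}|^2=\frac{\det(AA^*)}{\prod_a(\cot\theta_{a^+}+\cot\theta_{a^-})^{\theta_a/\pi}} . \tag{3.3}
$$

The form $\omega$ vanishes on the vectors $u^r$, so the Hermitian matrix $AA^*$ is real by (3.2). Polarizing the first identity in (3.2), we obtain
$$
AA^*=G:=\sum_a\cot\theta_a\;v_av_a^{T}. \tag{3.4}
$$
The Cauchy–Binet formula gives $\det G=\sum_Bm_B^2\prod_{a\in B}\cot\theta_a$. Together with (3.3), this completes the proof. $\square$

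## 4 An entropy inequality

In this section we assume that $\theta_a\le\pi/2$ for every slot, and we write $w_a=\cot\theta_a\ge0$. The matrix $G=AA^*$ is positive definite, because $\det A\neq0$. Hence
$$
\mu(B)=\frac{m_B^2\prod_{a\in B}w_a}{\det G}
$$
is a probability measure on the sets of $n$ slots. It is a determinantal measure in the sense of Lyons [L]. Let
$$
p_a=\sum_{B\ni a}\mu(B)
$$
be the probability that the random set contains $a$.

For $\ell\in\mathbb R^E$, put $u(\ell)=\sum_e\ell_eu^e$. Thus $u(\ell)_a$ is the sum of the values of $\ell$ on the two edges of the slot $a$.

### 4.1 The probabilities of the slots

**Lemma 4.1.** *The numbers $p_a$ have the following properties.*

1. *For every tetrahedron $\Delta$, we have $\sum_{a\in\Delta}p_a=1$.*
2. *If $\Delta$ is regular, then $p_a\le\frac23$ for $a\in\Delta$.*
3. *For every $\ell\in\mathbb R^E$ with $Q(u(\ell))>0$,*
$$
p_a\ \ge\ \frac{w_a\,d_a(u(\ell))^2}{Q(u(\ell))}.
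$$

*Proof.* Let $\Lambda$ be the real span of $u^1,\dots,u^n$. The matrix of $Q$ on $\Lambda$ in this basis is $G$. Since $\det G$ is affine in each weight $w_a$,
$$
p_a=w_a\frac{\partial\log\det G}{\partial w_a}=w_a\,v_a^TG^{-1}v_a=\max_{0\ne u\in\Lambda}\frac{w_a\,d_a(u)^2}{Q(u)} . \tag{4.1}
$$
Every $u(\ell)$ lies in $\Lambda$ modulo trivial vectors. This proves (3).

Now regard $\mathbb C^n$ as a real Euclidean space, and let $\Pi$ be the orthogonal projection onto $J(\Lambda)$. Let $\mathbb C_\Delta$ be the coordinate line of $\Delta$. For $a\in\Delta$, there is a vector $y_a\in\mathbb C_\Delta$ such that
$$
\sqrt{w_a}\,d_a(u)=\langle y_a,J(u)\rangle\qquad\text{for all }u .
$$
By (4.1), $p_a=|\Pi y_a|^2$. By (3.2), $\sum_{a\in\Delta}y_ay_a^T$ is the orthogonal projection onto $\mathbb C_\Delta$. So, for a unit vector $\varepsilon\in\mathbb C_\Delta$,
$$
\sum_{a\in\Delta}p_a=|\Pi\varepsilon|^2+|\Pi(\sqrt{-1}\,\varepsilon)|^2 .
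$$
The space $J(\Lambda)$ has real dimension $n$, and the Hermitian product is real on it. Its orthogonal complement is therefore $\sqrt{-1}\,J(\Lambda)$. Hence $|\Pi(\sqrt{-1}\,\varepsilon)|=|(1-\Pi)\varepsilon|$, and (1) follows.

Finally, $\sum_{a\in\Delta}|y_a|^2=2$. For a regular tetrahedron the three terms are equal, so $p_a\le|y_a|^2=\frac23$. This proves (2). $\square$

### 4.2 A local lower bound

For a tetrahedron $\Delta$, define
$$
\Psi_\Delta=\sum_{a\in\Delta}p_a\log\frac{w_a}{p_a}-\sum_{a\in\Delta}\frac{\theta_a}{\pi}\log(w_{a^+}+w_{a^-}).
$$
Terms of the first sum with $p_a=0$ are omitted.

**Proposition 4.2.** *If no dihedral angle of $\mathcal T$ is obtuse, then*
$$
\log\big(4\,|\mathbb T_{(M,\boldsymbol\gamma)}|^2\big)\ \ge\ \sum_\Delta\Psi_\Delta .
$$

The concavity argument below is the determinantal case of the entropy bound of Anari, Oveis Gharan and Vinzant [AOV].

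*Proof.* For each $B$ with $\mu(B)>0$, the matrix
$$
G_B=\sum_{a\in B}\frac{w_a}{p_a}\,v_av_a^T
$$
is positive definite, with determinant $m_B^2\prod_{a\in B}(w_a/p_a)$. If $p_a=0$, then $w_av_av_a^T=0$ by (4.1). It follows that $G=\sum_B\mu(B)\,G_B$.

The function $\log\det$ is concave on positive definite matrices. Also $m_B^2\ge1$ whenever $\mu(B)>0$, because $m_B$ is then a non-zero integer. Therefore
$$
\log\det G\ \ge\ \sum_B\mu(B)\Big(\log m_B^2+\sum_{a\in B}\log\frac{w_a}{p_a}\Big)\ \ge\ \sum_ap_a\log\frac{w_a}{p_a}.
$$
The result now follows from (3.3) and (3.4). $\square$

## 5 Manifolds glued from regular polyhedra

Let $M$ be as in Theorem 1.2. In each octahedron, choose a geodesic joining two opposite vertices, and call it the *axis*. Cutting around the axis divides the octahedron into four tetrahedra. Each of them has angle $\pi/2$ on the slot containing the axis, and angle $\pi/4$ on the other two slots.

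All faces are triangles, so these choices fit together. We obtain a geometric triangulation $\mathcal T$ with $t+4o$ tetrahedra and no obtuse angle. Write
$$
H(x_1,\dots,x_m)=-\sum_ix_i\log x_i .
$$

### 5.1 Computation on each octahedron

**Lemma 5.1.** *If $\Delta$ lies in an octahedron, then $\Psi_\Delta>\frac3{100}$.*

*Proof.* The weights of $\Delta$ are $0,1,1$. The slot of weight $0$ has probability $0$. Let $a$ and $b$ be the other two slots. By Lemma 4.1(1), we have $p_a+p_b=1$, and
$$
\Psi_\Delta=H(p_a,p_b)-\tfrac12\log2 .
$$

Let $\ell$ be $1$ on the axis of the octahedron and $0$ on all other edges. The axis is interior to the octahedron, so it is not identified with any other edge. Each of the four tetrahedra around it contributes $2$ to $Q(u(\ell))$, and the others contribute nothing. Thus
$$
Q(u(\ell))=8,\qquad d_a(u(\ell))^2=d_b(u(\ell))^2=1 .
$$
Lemma 4.1(3) gives $p_a,p_b\ge\frac18$. By concavity of $H$,
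$$
\Psi_\Delta\ \ge\ H\big(\tfrac18,\tfrac78\big)-\tfrac12\log2\ >\ 0.3767-0.3466\ >\ 0.03. \qquad\square
$$

### 5.2 Computation on each regular tetrahedron

The edges of a regular tetrahedron may be identified with one another in $M$. The next lemma shows that these identifications never make $d_a$ vanish on all the edge vectors. Define $\delta_a\in\mathbb Z^E$ by $(\delta_a)_e=d_a(u^e)$, so that $d_a(u(\ell))=\delta_a\cdot\ell$.

**Lemma 5.2.** *For every slot $a$ of a geometric triangulation, $|\delta_a|^2\ge2$.*

*Proof.* The entries of $\delta_a$ are integers, and their sum is $2-2=0$. So it suffices to show that $\delta_a\ne0$.

Suppose that $\delta_a=0$. Then $u^e_{a^+}=u^e_{a^-}$ for every edge $e$, and (2.2) gives $\xi_{a^+}=\pm\xi_{a^-}$. But the shape of the slot $a$ is $-\xi_{a^+}/\xi_{a^-}$, and it is not real. This is a contradiction. $\square$

**Lemma 5.3.** *If $\ell$ is supported on edges of regular tetrahedra of $\mathcal T$, then*
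$$
Q(u(\ell))\le(12+6\sqrt3)\,|\ell|^2 .
$$

*Proof.* Put $u=u(\ell)$. In a regular tetrahedron all three weights are $1/\sqrt3$, and
$$
\sum_{a}d_a(u)^2\le3\sum_au_a^2\le6\sum\ell_e^2 ,
$$
where the last sum runs over its six edges, with multiplicity. So the tetrahedron contributes at most $2\sqrt3\sum\ell_e^2$ to $Q(u)$.

An octahedron contributes eight squares $d_a(u)^2$, each with weight $1$. Since $\ell$ vanishes on the axis, each of these $d_a(u)$ is a signed sum of the values of $\ell$ on three of the twelve edges of the octahedron. Each of the twelve edges occurs in exactly two of the eight sums. By the Cauchy–Schwarz inequality, the octahedron contributes at most $6\sum\ell_e^2$, where the sum runs over its twelve edges.

Now let $e$ be an edge in the support of $\ell$. Suppose that $i$ edges of regular tetrahedra and $j$ edges of octahedra are identified with it. Then $i\ge1$ and $i\pi/3+j\pi/2=2\pi$, so $(i,j)$ is $(6,0)$ or $(3,2)$. The total coefficient of $\ell_e^2$ in the bounds above is $2\sqrt3\,i+6j$. This equals $12\sqrt3$ or $12+6\sqrt3$, and the second number is the larger. $\square$

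**Lemma 5.4.** *If $\Delta$ is a regular tetrahedron, then $\Psi_\Delta>\frac1{12}$.*

*Proof.* Let $a\in\Delta$. The vector $\ell=\delta_a$ is supported on the edges of $\Delta$, and $d_a(u(\ell))=|\delta_a|^2>0$. In particular, $Q(u(\ell))>0$. Lemmas 4.1(3), 5.2 and 5.3 give
$$
p_a\ \ge\ \frac{|\delta_a|^4}{\sqrt3\,(12+6\sqrt3)\,|\delta_a|^2}\ \ge\ \frac{2}{18+12\sqrt3}\ >\ \frac1{20}.
$$

By Lemma 4.1(1) and (2), the triple $(p_a)_{a\in\Delta}$ therefore lies in the polygon
$$
\Big\{x\in\mathbb R^3:\ x_1+x_2+x_3=1,\ \ \tfrac1{20}\le x_i\le\tfrac23\Big\}.
$$
The vertices of this polygon are the permutations of $(\frac23,\frac{17}{60},\frac1{20})$. Since all three weights equal $1/\sqrt3$,
$$
\Psi_\Delta=H\big((p_a)_{a\in\Delta}\big)+\log\frac1{\sqrt3}-\log\frac2{\sqrt3}=H\big((p_a)_{a\in\Delta}\big)-\log2 .
$$
By concavity of $H$,
$$
\Psi_\Delta\ \ge\ H\big(\tfrac23,\tfrac{17}{60},\tfrac1{20}\big)-\log2\ >\ 0.7774-0.6932\ >\ \tfrac1{12}. \qquad\square
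$$

### 5.3 Proof of Theorem 1.2

By Proposition 4.2 and Lemmas 5.1 and 5.4,
$$
\log\big(4\,|\mathbb T_{(M,\boldsymbol\gamma)}|^2\big)\ \ge\ \frac t{12}+4o\cdot\frac3{100}=\frac t{12}+\frac{3o}{25}.
$$
The regular ideal tetrahedron has volume less than $1.015$, and the regular ideal octahedron has volume less than $3.664$. Hence
$$
\frac t{24}+\frac{3o}{50}\ \ge\ \frac{1.015\,t+3.664\,o}{62}\ \ge\ \frac{\mathrm{Vol}(M)}{62},
$$
which gives the second inequality. $\square$

### 5.4 Proof of Corollary 1.4

The group $\mathrm{PGL}_2(\mathbb Z[e^{2\pi\sqrt{-1}/3}])$ is the orientation-preserving symmetry group of the tessellation of $\mathbb H^3$ by regular ideal tetrahedra. The group $\mathrm{PGL}_2(\mathbb Z[\sqrt{-1}])$ plays the same role for the tessellation by regular ideal octahedra [Ha]. Both groups act transitively on the cells, with stabilizers of order $12$ and $24$ respectively. So $M=\mathbb H^3/\Gamma$ is glued from $D/12$ regular tetrahedra or from $D/24$ regular octahedra. In both cases, Theorem 1.2 gives
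$$
|\mathbb T_{(M,\boldsymbol\gamma)}|^2\ge\tfrac14e^{D/200}. \tag{5.1}
$$

Choose a finite 2-dimensional spine of $M$. Its cellular complex with coefficients in $L$ is a based complex of free $\mathcal O$-modules, and its complexification computes $\mathbb T_{(M,\boldsymbol\gamma)}$.

Adjoin free generators in degrees 2 and 3 whose boundaries are integral cycles representing $\mathbf h_1$ and $\mathbf h_2$ respectively. The new complex is acyclic over $\mathbb C$ and has the same torsion up to sign. Its homology groups are the finite groups
$$
\mathrm H_0(\Gamma;L),\qquad \mathrm H_1(\Gamma;L)/\langle\mathbf h_1\rangle,\qquad \mathrm H_2(\Gamma;L)/\langle\mathbf h_2\rangle ,
$$
where the brackets denote the $\mathcal O$-span.

The ring $\mathcal O$ is a principal ideal domain, its units have modulus $1$, and $\#(\mathcal O/x\mathcal O)=|x|^2$ for $x\neq0$. Putting the boundary maps in Smith normal form, we obtain
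$$
|\mathbb T_{(M,\boldsymbol\gamma)}|^2=\frac{\#\big(\mathrm H_1(\Gamma;L)/\langle\mathbf h_1\rangle\big)}{\#\mathrm H_0(\Gamma;L)\cdot\#\big(\mathrm H_2(\Gamma;L)/\langle\mathbf h_2\rangle\big)} .
$$
The denominator is at least $1$, so the result follows from (5.1). $\square$
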